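\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pit}{\textsc{Partition into Triangles}}
\newcommand{\tp}{\textsc{Triangle Packing}}
\newcommand{\cographs}{\textnormal{\texttt{cograph}}}
\newcommand{\spec}{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\title{Partition into Triangles Is Fixed-Parameter Tractable in Modular-Width, but Triangle Packing Is W[1]-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y, Lampis and Ordyniak asked in 2013 whether \pit{} is fixed-parameter tractable (FPT) in modular-width. Lafond and Luo repeated the question for the more restrictive \cographs-modular cardinality. We answer both questions positively, with an algorithm that runs in time $2^{O(w)}n\log n+O(m)$ on graphs with $n$ vertices, $m$ edges and modular-width $w$. It rests on a structure theorem, valid for all graphs, by which three integers capture everything that a module can contribute to a partition into triangles.

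The maximization version behaves differently. We prove that \tp{} is W[1]-hard in modular-width, even when the parameter is the size of a partition into modules of modular-width at most $18$. It becomes FPT when the modules are cographs. The reason is that five linear inequalities describe exactly how many vertices, edges and triangles can occur in a partition of a cograph into cliques of size at most three.
\end{abstract}

\section{Introduction}

A modular decomposition builds a graph by repeatedly substituting graphs for the vertices of a quotient graph. The \emph{modular-width} ($mw$) is the size of the largest prime quotient that is needed. Gajarsk\'y, Lampis and Ordyniak \cite{GLO} proposed it as a parameter that allows dense graphs and avoids some of the hardness of clique-width ($cw$). They proved that \textsc{Graph Coloring} and \textsc{Hamiltonian Cycle} are fixed-parameter tractable (FPT) in $mw$, and they asked whether \pit{} is FPT as well.

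Several neighboring cases have been settled since. Knop \cite{Knop} showed that partitioning a graph into induced copies of a fixed graph $H$ is FPT in neighborhood diversity ($nd$), and that it is FPT in $mw$ when $H$ is prime. A copy of a prime graph either lies in a module or meets it in at most one vertex. A triangle can also meet a module in an edge, so this method does not apply to it. On the other side, Bojikian and Kratsch \cite{BK} recently proved that \pit{} is W[1]-hard in $cw$. They gave an $n^{O(cw^2)}$-time algorithm, given a clique-width expression, for the more general \tp{} problem, which asks for a prescribed number of disjoint triangles. The two problems thus have the same status for clique-width, as they do for treewidth \cite{LMS}. Both are polynomial on cographs \cite{GPCCW}.

Lafond and Luo \cite{LL} suggested approaching such questions through the \emph{$\G$-modular cardinality} ($\G$-$mc$), the least number of modules that partition the graph and induce members of a class $\G$. They asked whether \pit{} is FPT at least in \cographs-$mc$. Their guiding principle is that a problem is FPT when the solution table of each module is succinct, and typically W[1]-hard when modules can have arbitrary tables.

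In this work we classify both triangle problems for these parameters. Both have the same natural solution table, and modules of constant modular-width already have tables rich enough for W[1]-hardness. However, \pit{} depends only on one part of the table, and this part is succinct in every graph.

\begin{table}[ht]
\centering
\def\arraystretch{1.15}
\begin{tabular}{|c|c|c|}
\hline
Parameter & \pit & \tp \\ \hline
$cw$ & W[1]-h \cite{BK} & W[1]-h \cite{BK} \\
$mw$ & \textbf{FPT} & W[1]-h \\
$\mathcal{W}_{18}$-$mc$ & FPT & \textbf{W[1]-h} \\
\cographs-$mc$ & FPT & \textbf{FPT} \\
$nd$ & FPT \cite{Knop} & FPT \\ \hline
\end{tabular}
\caption{Complexity of the two problems. Here $\mathcal{W}_{18}$ is the class of graphs of modular-width at most $18$. Each parameter is bounded by a function of the one below it. The bold entries are our three main theorems, and they imply the remaining entries without a citation.}
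\label{tab:results}
\end{table}

\medskip
\noindent\textbf{Our contributions.}
Table~\ref{tab:results} summarizes the results. The first one answers the questions of \cite{GLO} and \cite{LL} on \pit.

\begin{theorem}\label{thm:partition}
\pit{} can be solved in time $2^{O(w)}n\log n+O(m)$ on graphs of modular-width $w$. Within the same time, one can compute the least number of cliques of size at most three that partition the vertex set.
\end{theorem}

The same proof gives a polynomial Turing kernel. It also determines, for all classes $\G$ that contain the edgeless graphs, when the problem is FPT in the size of a given $\G$-modular partition (Corollaries~\ref{cor:classes} and~\ref{cor:kernel}). Our second result shows that Theorem~\ref{thm:partition} does not extend to the maximization version, unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}\label{thm:hard}
\tp{} is W[1]-hard parameterized by $\mathcal{W}_{18}$-modular cardinality, and hence by modular-width.
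\end{theorem}

The third result shows that the modules in this reduction cannot be replaced by cographs. Thus \tp{} separates \cographs-$mc$ from $mw$.

\begin{theorem}\label{thm:cographmc}
\tp{} is FPT parameterized by \cographs-modular cardinality. Given a partition into $k$ modules that induce cographs, it can be solved in time $2^{O(k)}\log n+O(n\log n+m)$.
\end{theorem}

For $k=1$, this improves the $O(n^3)$ bound of Guruswami et al.\ \cite{GPCCW} for cographs.

The idea behind Theorem~\ref{thm:partition} is as follows. A solution cuts each module into single vertices, edges and triangles. Suppose that a module can trade one triangle and one single vertex for two edges. If the whole graph is being partitioned into triangles, this trade is harmless: the two outside vertices that completed the single vertex can complete the two edges instead. We prove, by matching theory, that in every graph the trade is possible unless one of three obvious linear inequalities forbids it. Three integers per module then suffice. In a packing, the single vertex may have been left uncovered, and the trade can lose a triangle. Our reduction exploits this difference.

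Combining modules by small integer programs goes back to \cite{Lampis,GLO}. Our use of the Gallai--Edmonds decomposition is close to the work of Cornu\'ejols, Hartvigsen and Pulleyblank \cite{CHP} and of Hell and Kirkpatrick \cite{HK}, who maximize the number of vertices covered by disjoint edges and triangles. Here we also have to control the number of parts.

\section{Preliminary notions}

Graphs are finite and simple. We write $[k]=\{1,\dots,k\}$ and $\N=\{0,1,\dots\}$. The graph under consideration has $n$ vertices and $m$ edges. Running times assume unit-cost operations on integers of $O(\log n)$ bits. We study the following problem.

\medskip
\noindent The \tp{} problem\\
\textbf{Input:} a graph $G$ and an integer $t$;\\
\textbf{Question:} does $G$ contain $t$ pairwise vertex-disjoint triangles?
\medskip

\noindent \pit{} is the special case $3t=n$.

\medskip
\noindent\textbf{Modular parameters.}
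A \emph{module} of $G$ is a vertex set $M$ such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. Two disjoint sets are \emph{adjacent} if all edges between them are present. A \emph{modular partition} is a partition of $V(G)$ into modules. It is a \emph{$\G$-modular partition} if each part induces a graph of the class $\G$, and $\G$-$mc$ is the least size of such a partition. \emph{Cographs} are the graphs built from single vertices by disjoint unions and joins.

A graph with at least four vertices is \emph{prime} if its only nonempty modules are the singletons and the whole vertex set. The modular-width $mw(G)$ is the largest number of children of a prime node in the modular decomposition tree. Equivalently, it is the largest order of a prime induced subgraph, and it is $0$ for cographs. We use two standard facts; see \cite{HP}.
\begin{itemize}
\item[(F1)] In time $O(n+m)$ one can compute a rooted tree of fewer than $2n$ modules, with root $V(G)$ and the singletons as leaves, in which the children of each inner node $M$ form a modular partition of $G[M]$ with at most $\max(2,mw(G))$ parts. The adjacencies between these parts are computed as well. (Replace the series and parallel nodes of the modular decomposition by binary trees.)
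\item[(F2)] If $G$ has a modular partition into $k$ parts that induce graphs of modular-width at most $w$, then $mw(G)\le\max(k,w)$. The modular-width of a disjoint union is the largest modular-width of its terms.
\end{itemize}

\medskip
\noindent\textbf{Solution tables.}
A \emph{tiling} of $G$ is a partition of $V(G)$ into cliques of size one, two or three. Its members are \emph{tiles}, called \emph{singles}, \emph{edges} and \emph{triangles}, respectively. The \emph{trace} of a tiling on $M\subseteq V(G)$ is the tiling of $G[M]$ formed by the nonempty intersections of the tiles with $M$.

A \emph{triple} for $G$ is a vector $(s,e,t)\in\N^3$ with $s+2e+3t=n$. It is a \emph{profile} if some tiling has exactly $s$ singles, $e$ edges and $t$ triangles. The set of all profiles is the \emph{solution table} of $G$. Taking extrema over the table, we define
\begin{gather*}
\sigma(G)=\min s,\qquad \nu(G)=\max\,(e+t),\qquad \theta(G)=\min\,(s+e+t),\\
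\mu(G)=\min\,(s+e),\qquad \tau(G)=\max t .
\end{gather*}
We omit $G$ when it is clear. Note that $\nu$ is the size of a maximum matching, that \tp{} asks for $\tau$, and that $G$ has a partition into triangles if and only if $3\theta=n$.

\emph{Splitting} a triangle into an edge and a single adds $(1,1,-1)$ to the profile. Splitting an edge adds $(2,-1,0)$. Either operation creates one more tile, so there is a tiling with exactly $p$ tiles whenever $\theta\le p\le n$. Two triples with the same sum of coordinates differ by an integer multiple of $(1,-2,1)$.

\medskip
\noindent\textbf{Matchings.}
We need the following form of the Gallai--Edmonds theorem \cite[Section~3.2]{LP}.

\begin{theorem}\label{thm:GE}
Let $D$ be the set of vertices of a graph $G$ that some maximum matching misses, and let $S$ be the set of vertices outside $D$ with a neighbor in $D$. Then $G[D]$ has exactly $|S|+n-2\nu$ components. Each of them has odd order, and every maximum matching of $G$ matches all but one of its vertices among themselves.
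\end{theorem}

\section{Properties of solution tables}

We first describe the part of the table that is succinct in every graph. We then determine the entire table of a cograph.

\begin{lemma}\label{lem:two}
If $(s,e,t)$ is a profile of $G$ with $t\ge2$ and $e+t<\nu$, then $(s,e+3,t-2)$ is a profile of $G$.
\end{lemma}

\begin{proof}
Take a tiling with profile $(s,e,t)$, and obtain $G^*$ by contracting each of its triangles to a vertex. The edges of the tiling form a matching $Y$ of $G^*$ that misses $s+t$ vertices.

Suppose that $Y$ is maximum, and apply Theorem~\ref{thm:GE} to $G^*$. The contracted vertices lie in $D$, so $S\subseteq V(G)$. The graph $G^*-S$ has at least $|S|+s+t$ odd components. Undoing the contractions preserves the components and their parities, so the same holds for $G-S$. Every matching of $G$ therefore misses at least $s+t$ vertices. This gives $\nu\le(n-s-t)/2=e+t$, a contradiction.

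Hence $G^*$ has an augmenting path for $Y$. Its inner vertices are not contracted. Let $j\in\{0,1,2\}$ be the number of its ends that are contracted triangles. Lift the path to $G$, using one vertex of each such triangle, and augment along it. The other two vertices of each such triangle form a new edge. The resulting tiling has profile $(s-2+j,\,e+1+j,\,t-j)$. Now split $2-j$ further triangles.
\end{proof}

The next lemma provides the trade described in the introduction.

\begin{lemma}\label{lem:trade}
If $(s,e,t)$ is a profile of $G$ with $t\ge1$, $s>\sigma$ and $e+t<\nu$, then $(s-1,e+2,t-1)$ is a profile of $G$.
\end{lemma}

\begin{proof}
Fix a tiling with profile $(s,e,t)$, and let $G'$ be obtained by deleting its $t$ triangles. Any matching of $G'$, together with these triangles and the remaining vertices as singles, is a tiling of $G$. If $G'$ has a matching of size $e+1$, then $(s-2,e+1,t)$ is a profile, and splitting a triangle finishes the proof. So assume that $\nu(G')=e$, and apply Theorem~\ref{thm:GE} to $G'$. The graph $G'[D]$ has $|S|+s$ components.

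Suppose that some $v\in D$ is adjacent to a vertex $u$ of a deleted triangle $uxy$. Choose a maximum matching of $G'$ that misses $v$. In the corresponding tiling, replace the single $v$ and the triangle $uxy$ by the edges $vu$ and $xy$. This gives the required profile.

Otherwise, the $|S|+s$ components of $G'[D]$ are components of $G-S$. Consider a tiling of $G$ with $\sigma$ singles. At most $|S|$ of its tiles meet $S$. Each of them is a clique, so it meets at most one of the components. Thus at least $s$ components are unions of tiles. Since $\sigma<s$, one of them, say $K$, is tiled without singles.

Write $|K|=2h+1$, so that $\nu(G[K])=h$. A tiling of $K$ without singles has an odd number $t_K$ of triangles, and it has $(2h+1-t_K)/2$ tiles. If $t_K\ge3$, this is less than $h$, and Lemma~\ref{lem:two} applies to $G[K]$. By repeating this step, we obtain a tiling of $K$ with profile $(0,h-1,1)$.

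Take a maximum matching of $G'$ that misses a vertex of $K$. In the corresponding tiling of $G$, the set $K$ is a union of one single and $h$ edges. Replacing these tiles shows that $(s-1,e-1,t+1)$ is a profile of $G$. As $t+1\ge2$ and $(e-1)+(t+1)<\nu$, Lemma~\ref{lem:two} turns it into $(s-1,e+2,t-1)$.
\end{proof}

\begin{definition}
A triple $(s,e,t)$ for $G$ is \emph{admissible} if
\[
s\ge\sigma,\qquad e+t\le\nu,\qquad s+e+t\ge\theta .
\]
\end{definition}

Every profile is admissible. The converse fails, as the triple $(1,0,1)$ for a $4$-cycle shows. The following theorem says that it fails only in a direction that trading can repair.

\begin{theorem}\label{thm:structure}
Let $(s,e,t)$ be a triple for a graph $G$, and let $p=s+e+t$.
\begin{enumerate}
\item The triple is a profile if and only if $s\ge\sigma$, $e+t\le\nu$, and $G$ has a tiling with at most $p$ tiles and at least $t$ triangles.
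\item If the triple is admissible but is not a profile, then $s,t\ge1$ and $(s-1,e+2,t-1)$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in item 1 are clearly necessary. For the converse, among the tilings with at most $p$ tiles and at least $t$ triangles, take one with the most tiles. Suppose that it has fewer than $p$ tiles. Then it has no edges and exactly $t$ triangles, since otherwise we could split a tile. So it has $n-2t=p+e\ge p$ tiles, a contradiction. Its profile is therefore $(s+j,e-2j,t+j)$ for some $j\ge0$. For each $i\in[j]$, the triple $(s+i,e-2i,t+i)$ satisfies the three inequalities in Lemma~\ref{lem:trade}. Applying that lemma $j$ times gives $(s,e,t)$.

For item 2, we have $\theta\le p\le n$, so some tiling has exactly $p$ tiles. Its profile is $(s-j,e+2j,t-j)$ for an integer $j$, and $j\ge1$ by item 1. Hence $(s-1,e+2,t-1)$ lies on the segment between two admissible triples, and it is admissible too.
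\end{proof}

\medskip
\noindent\textbf{The table of a cograph.}
For cographs, two more inequalities give an exact description.

\begin{theorem}\label{thm:cograph}
A triple $(s,e,t)$ for a cograph $G$ is a profile if and only if it is admissible and satisfies $s+e\ge\mu$ and $t\le\tau$.
\end{theorem}

\begin{proof}
The conditions are necessary by definition. By item 1 of Theorem~\ref{thm:structure}, their sufficiency follows from the next statement.
\begin{quote}
$(\star)$ For each integer $t$ with $0\le t\le\tau$, the graph $G$ has a tiling with at least $t$ triangles and at most $\max(\theta,t+\mu)$ tiles.
\end{quote}
We prove $(\star)$ by induction on $n$. It is clear for $n=1$. Otherwise $G$ is the disjoint union or the join of two smaller cographs $A$ and $B$, which satisfy $(\star)$ and hence the theorem. We write $n_A$, $\nu_A$, and so on, for their invariants.

\emph{Case 1: disjoint union.} The invariants $\theta,\mu,\tau$ are additive. For $X\in\{A,B\}$, put $t_X^*=\theta_X-\mu_X\ge 0$. A tiling of $X$ that attains $\mu_X$ has at least $t^*_X$ triangles, so $t_X^*\le\tau_X$. If $t\le t_A^*+t_B^*$, apply $(\star)$ to $A$ and $B$ with $t_A^*$ and $t_B^*$. This uses at most $\theta$ tiles in total. Otherwise write $t=t_A+t_B$ with $t_X^*\le t_X\le\tau_X$, and apply $(\star)$ with $t_A$ and $t_B$. This uses at most $t+\mu$ tiles.

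\emph{Case 2: join.} By symmetry, assume that
\begin{equation}\label{eq:orient}
n_A-\nu_A\ \ge\ n_B-\nu_B .
\end{equation}
Fix $t$ with $0\le t\le\tau$, and put $p=\max(\theta,t+\mu)$. Every tiling of $G$ with at least $t$ triangles has at least $p$ tiles. We will find a suitable tiling of $A$ with exactly $p$ tiles and distribute the vertices of $B$ among its tiles.

\begin{claim}\label{cl:lower}
We have
\begin{gather}
t\le\tau_A+n_B,\qquad t\le\nu_A+\nu_B,\label{eq:t}\\
p-t\ge\max(0,\ \mu_A-n_B,\ \sigma_A-\nu_B),\label{eq:pt}\\
p\ge\theta_A,\qquad 3p\ge n+\max(0,\sigma_A-\nu_B),\qquad 2p\ge n-\nu_A-\nu_B\ge2(n_B-\nu_B).\label{eq:p}
\end{gather}
\end{claim}

\begin{proof}
Consider any tiling of $G$, with profile $(s',e',t')$ and $p'$ tiles. Each triangle lies in $A$ or has a vertex in $B$. Each triangle also contains an edge of $A$ or an edge of $B$. This bounds $\tau$ and proves \eqref{eq:t}.

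The trace on $A$ has at least $\mu_A$ tiles that are not triangles, and at most $n_B$ of them are extended by vertices of $B$. It also has at least $\sigma_A$ singles, and at most $\nu_B$ of them lie in triangles. So $s'+e'$, and hence $\mu$, is at least the right-hand side of \eqref{eq:pt}. Since $p-t\ge\mu$, this proves \eqref{eq:pt}.

Finally, we have $p'\ge\theta_A$, and $3p'-n=2s'+e'\ge\mu$, and $n\le2p'+t'\le2p'+\nu_A+\nu_B$. Apply these to a tiling with $p'=\theta\le p$. The last inequality in \eqref{eq:p} is \eqref{eq:orient}.
\end{proof}

\begin{claim}\label{cl:upper}
We have $2t+p\le n$, and $t+p\le n_A+\nu_B$, and $p\le n_A$.
\end{claim}

\begin{proof}
Call a tile \emph{pure} if it lies in $A$ or in $B$. Among the tilings with $\tau$ triangles, take one with the fewest pure tiles. Suppose that it has a tile in $A$ and a tile in $B$. If they have at most three vertices together, merge them. Otherwise, swap a vertex of one with a vertex of the other. Either change reduces the number of pure tiles and loses no triangle, which is impossible. So all tiles meet $A$, or all tiles meet $B$.

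Let $p'$ be the number of tiles. Then $p\le p'$ and $2\tau+p'\le n$, which gives the first inequality. If all tiles meet $A$, let $(s_A,e_A,t_A)$ be the profile of the trace on $A$. Then $p'=s_A+e_A+t_A$ and $\tau\le e_A+t_A+\nu_B$, so $\tau+p'\le n_A+\nu_B$. If all tiles meet $B$, we obtain $\tau+p'\le n_B+\nu_A$ in the same way, and this is at most $n_A+\nu_B$ by \eqref{eq:orient}. The second inequality follows.

If $t\ge\nu_B$, the second inequality implies the third. Otherwise, tile $B$ by a maximum matching and singles. This uses $n_B-\nu_B\le n_A$ tiles. Add a different vertex of $A$ to each of them, and keep the other vertices of $A$ as singles. The result has $n_A$ tiles and $\nu_B>t$ triangles, so $p\le n_A$.
\end{proof}

\begin{claim}\label{cl:choice}
The graph $A$ has a profile $(s_A,e_A,t_A)$ with $s_A+e_A+t_A=p$ such that
\[
t_A+n_B\ge t,\qquad t_A+e_A+\nu_B\ge t,\qquad s_A+e_A\ge n_B-\nu_B .
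\]
\end{claim}

\begin{proof}
A triple for $A$ with sum $p$ has the form $(2p-n_A+x,\ n_A-p-2x,\ x)$. By the theorem for $A$, and since $p\ge\theta_A$, an integer $x$ gives a profile exactly when $\ell\le x\le u$, where
\[
\ell=\max(0,\ n_A-p-\nu_A,\ n_A-2p+\sigma_A),\qquad u=\min\Big(\tau_A,\ p-\mu_A,\ \frac{n_A-p}{2}\Big).
\]
As $\theta_A\le p\le n_A$, some tiling of $A$ has $p$ tiles, and so $\ell\le u$. Also $t-n_B\le u$, by \eqref{eq:t}, \eqref{eq:pt} and $2t+p\le n$. Thus $x=\max(\ell,t-n_B)$ gives a profile that satisfies the first inequality of the claim. The other two inequalities say that $x\le n_A+\nu_B-p-t$ and $x\le p+\nu_B-n_B$. For each of the four possible values of $x$, they follow from the bounds of Claims~\ref{cl:lower} and~\ref{cl:upper} listed below.
\begin{center}
\def\arraystretch{1.15}
\begin{tabular}{|c|c|c|}
\hline
$x$ & $x\le n_A+\nu_B-p-t$ & $x\le p+\nu_B-n_B$\\ \hline
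$0$ & $t+p\le n_A+\nu_B$ & $p\ge n_B-\nu_B$\\
$n_A-p-\nu_A$ & $t\le\nu_A+\nu_B$ & $2p\ge n-\nu_A-\nu_B$\\
$n_A-2p+\sigma_A$ & $p-t\ge\sigma_A-\nu_B$ & $3p\ge n+\sigma_A-\nu_B$\\
$t-n_B$ & $2t+p\le n$ & $t\le p$\\ \hline
\end{tabular}
\end{center}
This proves the claim.
\end{proof}

Take a tiling of $A$ as in Claim~\ref{cl:choice}. If $e_A\ge n_B$, add the vertices of $B$ to distinct edges. This gives $p$ tiles and $t_A+n_B\ge t$ triangles.

Otherwise, put $r=n_B-e_A$ and $\beta=\min(\nu_B,s_A,\lfloor r/2\rfloor)$. Add $\beta$ disjoint edges of $B$ to $\beta$ singles. Add $e_A$ further vertices of $B$ to the $e_A$ edges, and the last $r-2\beta$ vertices of $B$ to other singles, one each. This needs $r-\beta\le s_A$. We know that $r\le s_A+\nu_B$ by Claim~\ref{cl:choice}, and that $r\le2s_A$ because $2s_A+e_A=3p-n_A\ge n_B$. So $r-\beta\le s_A$ holds for each of the three possible values of $\beta$.

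The resulting tiling of $G$ has $p$ tiles and $t_A+e_A+\beta$ triangles. According to the value of $\beta$, this number is $t_A+e_A+\nu_B$, or $p$, or $\lfloor(n-p)/2\rfloor$. These are at least $t$ by Claims~\ref{cl:choice}, \ref{cl:lower} and~\ref{cl:upper}, respectively. This proves $(\star)$.
\end{proof}

\section{Hardness of Triangle Packing with non-convex solution tables}

In this section we prove Theorem~\ref{thm:hard}. We build graphs of constant modular-width whose tables meet a supporting line in a set with prescribed gaps.

\begin{definition}
Let $\rho\ge2$ be an integer. A \emph{$\rho$-gadget} is a graph $H$ together with an integer $W$ such that $\rho t+e\le W$ for every profile $(s,e,t)$ of $H$. A tiling is \emph{tight} if equality holds. The \emph{spectrum} $\spec(H)$ is the set of values of $e$ over all tight tilings.
\end{definition}

A disjoint union of $\rho$-gadgets, with the sum of their bounds $W$, is a $\rho$-gadget. Its spectrum is the sumset of their spectra.

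Our main tool imposes linear constraints on several gadgets, at the cost of doubling $\rho$. Given an integer $N$, a \emph{constraint} on variables $x_1,\dots,x_h$ is an inequality
\[
\sum_{i\in I}x_i+\sum_{i\in J}(N-x_i)\le b,
\]
where $I,J\subseteq[h]$ are disjoint and not both empty, and $b\in\N$. The terms $x_i$ and $N-x_i$ are the \emph{positive} and \emph{negative occurrences} of $x_i$.

\begin{lemma}\label{lem:compose}
Let $H_1,\dots,H_h$ be $\rho$-gadgets whose spectra lie in $\{0,\dots,N\}$, where $N\ge1$. Consider a system of constraints with $L$ occurrences in total. One can construct a $2\rho$-gadget $H$ with
\[
\spec(H)=\{2(x_1+\dots+x_h): x_i\in\spec(H_i)\text{ for all $i$, and $x$ satisfies the system}\}.
\]
The graph $H$ has a modular partition into $H_1,\dots,H_h$ and $O(h+L)$ independent sets, and the size of each set is $N$ or a right-hand side of the system. If every variable has exactly one positive and one negative occurrence, the number of independent sets is at most $7h$ plus the number of constraints. The construction takes time polynomial in the size of $H$ and of the system.
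\end{lemma}

\begin{proof}
Put $R=2\rho\ge4$, and let $W_i$ be the bound of $H_i$. By adding at most $L$ constraints of the form $x_i\le N$ or $N-x_i\le N$, we may assume that $x_i$ has equally many positive and negative occurrences, say $\ell_i$ of each. Start from the disjoint union of the $H_i$, and add the following independent sets.
\begin{itemize}
\item For each constraint, with right-hand side $b$, add a \emph{resource} of $b$ vertices.
\item For each $i$, add a \emph{chain} of sets $C_i^0,\dots,C_i^{2\ell_i}$ of size $N$. Make $C_i^0$ adjacent to $H_i$. For $j\in[2\ell_i]$, make $C_i^{j-1}$ adjacent to $C_i^j$, and call this pair the $j$-th \emph{link} of the chain.
\item For each $i$, add sets $P_i,P_i',Q_i,Q_i'$ of size $N$. Make $C_i^{2\ell_i}$, $P_i$ and $P_i'$ pairwise adjacent. Make $Q_i$ adjacent to $P_i$, and $Q_i'$ adjacent to $P_i'$.
\end{itemize}
Assign the negative occurrences of $x_i$ bijectively to the odd links of its chain, and the positive occurrences to the even links. Make both sets of each link adjacent to the resource of the constraint that contains its occurrence. This defines $H$, and the statements about the modular partition are immediate.

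The outside neighborhood of $H_i$ is the independent set $C_i^0$. A resource is assigned to at most one link of each chain, and there are no edges between different chains. It follows that each triangle of $H$ has one of four forms:
\begin{itemize}
\item[(a)] a triangle of some $H_i$;
\item[(b)] an edge of some $H_i$ and a vertex of $C_i^0$;
\item[(c)] one vertex from each set of a link and one from its resource;
\item[(d)] one vertex from each of $C_i^{2\ell_i}$, $P_i$ and $P_i'$.
\end{itemize}

We bound $Rt+e$ by assigning weights to the new vertices. A vertex of $C_i^j$ has weight $R-2$ if $j$ is even, and $2$ if $j$ is odd. The vertices of $P_i$ and $P_i'$ have weight $1$. Those of $Q_i$, $Q_i'$ and the resources have weight $0$. Let $Y$ be the total weight, and put $W=Y+2\sum_iW_i$.

The \emph{price} of a tile is the weight of its new vertices, plus $2$ if it has exactly two vertices in some $H_i$, plus $R$ if it has three. The \emph{value} of a single, an edge and a triangle is $0$, $1$ and $R$, respectively. Price is always at least value:
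\begin{itemize}
\item Every triangle has price exactly $R$, by the list above.
\item An edge between $P_i$ and $Q_i$, or between $P_i'$ and $Q_i'$, has price $1$. Every other edge lies in some $H_i$, has an end in a chain, or joins $P_i$ to $P_i'$. Its price is at least $2$.
\item A single has positive price if it lies in a chain or in some $P_i\cup P_i'$, and price $0$ otherwise.
\end{itemize}
Consider a tiling of $H$ with profile $(s,e,t)$, whose trace on $H_i$ has $t_i$ triangles and $x_i$ edges. Summing over its tiles gives
\[
Rt+e\ \le\ Y+\sum_{i}(Rt_i+2x_i)\ \le\ Y+2\sum_iW_i=W .
\]
So $H$ is an $R$-gadget. The tiling is tight exactly when all traces on the $H_i$ are tight and the price of each tile equals its value.

Suppose that the tiling is tight. Then $x_i\in\spec(H_i)$. The $x_i$ edges of the trace lie in triangles of form (b), and every chain vertex lies in a triangle. Proceeding along the chain, we find that each odd link carries $N-x_i$ triangles of form (c), that each even link carries $x_i$, and that there are $N-x_i$ triangles of form (d). Each triangle of form (c) uses a vertex of the corresponding resource, so all constraints hold. The remaining $2x_i$ vertices of $P_i\cup P_i'$ are paired with vertices of $Q_i\cup Q_i'$. There are no other edges in the tiling, so $e=2\sum_ix_i$.

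Conversely, let $x_i\in\spec(H_i)$ satisfy the system. Choose a tight tiling of each $H_i$ with $x_i$ edges, and form triangles and edges in the numbers just described. This is possible because $0\le x_i\le N$ and the resources are large enough. The unused vertices become singles of price $0$. The result is a tight tiling with $2\sum_ix_i$ edges.
\end{proof}

Applying the lemma recursively creates arbitrarily large gaps.

\begin{lemma}\label{lem:gap}
Let $j\ge0$ and $0\le a\le2^j$ be integers, and put $\rho_j=2^{j+1}$. In time $2^{O(j)}$ one can construct a $\rho_j$-gadget $Z_j(a)$ with spectrum $\{0,\rho_ja\}$, modular-width at most $18$, and $O(4^j)$ vertices.
\end{lemma}

\begin{proof}
Let $Z_0(0)$ be a single vertex, with $W=0$. Let $Z_0(1)$ be a triangle with one pendant vertex, with $W=2$. Its tight profiles are $(1,0,1)$ and $(0,2,0)$, as required.

For $j\ge1$, put $a_1=\lfloor a/2\rfloor$, $a_2=\lceil a/2\rceil$, $\rho=\rho_{j-1}$ and $N=2^{j-1}\rho$. Apply Lemma~\ref{lem:compose} to $Z_{j-1}(a_1)$ and $Z_{j-1}(a_2)$ with the constraints
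\[
x_1+(N-x_2)\le N,\qquad x_2+(N-x_1)\le N+\rho(a_2-a_1).
\]
They say that $0\le x_2-x_1\le\rho(a_2-a_1)$. With $x_i\in\{0,\rho a_i\}$, the solutions are exactly $(0,0)$ and $(\rho a_1,\rho a_2)$, also when $a_1=0$. So the new spectrum is $\{0,2\rho a\}=\{0,\rho_ja\}$.

The new graph has a modular partition with $2+14+2=18$ parts, so (F2) bounds its modular-width. It consists of two gadgets of level $j-1$ and at most $17N=O(4^j)$ further vertices. By induction, it has $O(4^j)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard \cite{FHRV}. An instance is a graph $G$ whose vertex set $[q]$ is partitioned into classes $V_1,\dots,V_k$, and the question is whether some clique meets all the classes. We may assume that $k\ge2$ and that any two classes are joined by an edge.

As in \cite{LL}, we encode vertices by integers with distinct pairwise sums. Put
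\[
B=(2q+1)q^2+q+1,\qquad a(v)=B+v+(2q+1)v^2 .
\]
Then $B<a(v)<2B$. Since $u+v\le 2q$, the number $a(u)+a(v)$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$. For $i\in[k]$ and for $1\le i<i'\le k$, define the lists
\[
\Lambda_i=\{a(v):v\in V_i\},\qquad
\Lambda_{ii'}=\{a(u)+a(v):u\in V_i,\ v\in V_{i'},\ uv\in E(G)\}.
\]

Let $j$ be the least integer with $2^j\ge4B$, and put $\rho=\rho_j$. For each list $\Lambda_z$, let $H_z$ be the disjoint union of the gadgets $Z_j(a)$ with $a\in\Lambda_z$. Its spectrum consists of the subset sums of $\Lambda_z$, multiplied by $\rho$. Put $K=4B\big(k+\binom k2\big)$, and let $H_0$ be the disjoint union of $K$ copies of $Z_j(1)$. Its spectrum is $\{0,\rho,2\rho,\dots,K\rho\}$. All these gadgets have modular-width at most $18$.

Let $N$ be the largest number of vertices of any of these gadgets. Then $N$ bounds all their spectra, and in particular $N\ge\rho B$. Apply Lemma~\ref{lem:compose} to them with the system
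\begin{equation}\label{eq:system}
\rho B\le x_i\le2\rho B\quad(i\in[k]),\qquad x_i+x_{i'}=x_{ii'}\quad(1\le i<i'\le k).
\end{equation}
Each of these conditions is a pair of constraints. The first is $N-x_i\le N-\rho B$ and $x_i\le2\rho B$. The second is $x_i+x_{i'}+(N-x_{ii'})\le N$ and $(N-x_i)+(N-x_{i'})+x_{ii'}\le2N$. We obtain an $R$-gadget $H$ with $R=2\rho$ and some bound $W$. Put $T=2\rho K$.

\begin{claim}\label{cl:clique}
The graph $G$ has a multicolored clique if and only if $T\in\spec(H)$.
\end{claim}

\begin{proof}
Given a clique $v_1,\dots,v_k$ with $v_i\in V_i$, put $x_i=\rho a(v_i)$ and $x_{ii'}=x_i+x_{i'}$. These values lie in the respective spectra and satisfy \eqref{eq:system}. Their sum is a multiple of $\rho$ and is at most $\rho K$. So we can choose $x_0\in\spec(H_0)$ to bring the total to $\rho K$, and then $T\in\spec(H)$.

Conversely, if $T\in\spec(H)$, then \eqref{eq:system} has a solution with $x_z\in\spec(H_z)$ for every $z$. Any two elements of $\Lambda_i$ sum to more than $2B$, so $x_i=\rho a(v_i)$ for some $v_i\in V_i$. Then $x_{ii'}/\rho=a(v_i)+a(v_{i'})$ lies strictly between $2B$ and $4B$. Any two elements of $\Lambda_{ii'}$ sum to more than $4B$, so this number is itself an element of $\Lambda_{ii'}$. As pairwise sums are distinct, $v_iv_{i'}$ is an edge.
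\end{proof}

Let $G^*$ be the join of $H$ with an independent set of $T$ new vertices. A triangle of $G^*$ either lies in $H$ or consists of an edge of $H$ and a new vertex. Hence $\tau(G^*)$ is the maximum of $t+e$ over the profiles $(s,e,t)$ of $H$ with $e\le T$. For such a profile,
\[
t+e\ \le\ \frac{W-e}{R}+e\ \le\ \frac{W-T}{R}+T .
\]
Since $R>1$, equality holds throughout exactly when the tiling is tight and $e=T$. By Claim~\ref{cl:clique}, $G$ has a multicolored clique if and only if $\tau(G^*)\ge\lceil T+(W-T)/R\rceil$.

We have $2^j=O(q^3)$, so the construction takes polynomial time. It also yields a modular partition of $G^*$ into $O(k^2)$ parts, each of which is an independent set or one of the gadgets $H_z$, including $H_0$. Thus the $\mathcal{W}_{18}$-modular cardinality of $G^*$ is $O(k^2)$, and by (F2) so is its modular-width.
\end{proof}

\section{FPT algorithms from succinct solution tables}

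We combine the modules of a modular partition by an integer program with few constraints. The following lemma is a special case of the halving method of Jansen and Rohwedder \cite{JR}, and we include its short proof. It uses the Beck--Fiala theorem \cite{BF}: a finite list of real vectors of $\ell_1$-norm at most $\gamma$ can be divided into two groups whose sums differ by at most $2\gamma$ in each coordinate.

\begin{lemma}\label{lem:ilp}
Fix a positive integer $\gamma$. Let $A$ be a matrix over $\N$ with $r$ rows and $r^{O(1)}$ nonzero columns, each with sum at most $\gamma$. For $b\in\N^r$, the optimum of a linear function over the nonnegative integer solutions of $Ax=b$ can be computed with $2^{O(r)}\log(\|b\|_\infty+2)$ arithmetic operations.
\end{lemma}

\begin{proof}
We may assume that we minimize. Let $F(b')$ be the optimum for the right-hand side $b'$, with $F(b')=\infty$ if there is no solution. Apply the Beck--Fiala theorem to the columns used by an optimal solution, listed with multiplicity. This shows that $F(b')$ is the minimum of $F(b_1)+F(b_2)$ over all $b_1,b_2\in\N^r$ with $b_1+b_2=b'$ and $\|b_1-b'/2\|_\infty\le\gamma$.

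Let $B_j=\{b'\in\N^r:\|b'-b/2^j\|_\infty\le2\gamma\}$, a set of at most $(4\gamma+1)^r$ vectors. If $b'\in B_j$, then $b_1,b_2\in B_{j+1}$. So the values of $F$ on $B_j$ follow from those on $B_{j+1}$ in $2^{O(r)}$ operations. For $j=\lceil\log_2(\|b\|_\infty+2)\rceil$, the set $B_j$ lies in $\{0,\dots,2\gamma+1\}^r$. We compute $F$ on this box by adding one column at a time, starting from $F(0)=0$. Finally, $b\in B_0$.
\end{proof}

Let $\M=\{M_1,\dots,M_k\}$ be a modular partition of $G$. We write $n_i,\sigma_i,\nu_i,\theta_i,\mu_i,\tau_i$ for the order and the invariants of $G[M_i]$. A \emph{pattern} is a vector $c\in\N^k$ whose sum $|c|$ is $1$, $2$ or $3$, and for which the modules $M_i$ with $c_i>0$ are pairwise adjacent. The pattern of a tile $X$ is $(|X\cap M_1|,\dots,|X\cap M_k|)$.

We introduce a variable $x_c\in\N$ for each of the $O(k^3)$ patterns. For $i\in[k]$, let $s_i$, $e_i$ and $t_i$ be the sums of $x_c$ over the patterns with $c_i=1$, $c_i=2$ and $c_i=3$, respectively. Let $\Pi(\M)$ be the program which requires, for each $i\in[k]$, that
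\begin{equation}\label{eq:program}
\begin{aligned}
s_i+2e_i+3t_i&=n_i, &\qquad 2e_i+3t_i&\le n_i-\sigma_i,\\
e_i+t_i&\le\nu_i, & e_i+2t_i&\le n_i-\theta_i .
\end{aligned}
\end{equation}
These constraints say precisely that $(s_i,e_i,t_i)$ is admissible for $G[M_i]$. After we add slack variables, the matrix is nonnegative, has $4k$ rows, and has column sums at most $9$. So Lemma~\ref{lem:ilp} applies.

Counting the tiles of each pattern in a tiling of $G$ gives a solution of $\Pi(\M)$. We call a solution \emph{exact} if $(s_i,e_i,t_i)$ is a profile of $G[M_i]$ for every $i$. Every exact solution comes from a tiling. Indeed, choose tilings of the modules with these profiles. For each of the $x_c$ copies of a pattern $c$, unite one unused tile of size $c_i$ from each module with $c_i>0$. These unions are cliques, and every tile is used once.

A solution need not be exact, but for our purposes it can be made exact.

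\begin{lemma}\label{lem:round}
For every solution $x$ of $\Pi(\M)$, the graph $G$ has a tiling with exactly $\sum_cx_c$ tiles and at most $\sum_{|c|=1}x_c$ singles.
\end{lemma}

\begin{proof}
Among the solutions with the same value of $\sum_cx_c$ and no larger value of $\sum_{|c|=1}x_c$, choose one that minimizes $\sum_it_i$. It suffices to show that this solution is exact.

Suppose that $(s_i,e_i,t_i)$ is not a profile of $G[M_i]$. By item 2 of Theorem~\ref{thm:structure}, we have $s_i,t_i\ge1$, and $(s_i-1,e_i+2,t_i-1)$ is admissible. Let $u_1,\dots,u_k$ be the unit vectors. The solution uses the pattern $3u_i$, and it uses a pattern $c$ with $c_i=1$. Write $c=u_i+a+b$, where each of $a$ and $b$ is zero or a unit vector different from $u_i$. Replace one copy of $3u_i$ and one copy of $c$ by the two patterns
\[
2u_i+a\qquad\text{and}\qquad2u_i+b .
\]

The triple of $M_i$ becomes $(s_i-1,e_i+2,t_i-1)$. The other triples do not change, unless $a=b=u_l$ for some $l$. In that case the triple of $M_l$ becomes $(s_l+2,e_l-1,t_l)$, which is still admissible. So we obtain a solution of $\Pi(\M)$. It has the same value of $\sum_cx_c$, and neither new pattern has sum $1$. But $\sum_it_i$ has decreased, a contradiction.
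\end{proof}

\begin{lemma}\label{lem:combine}
Given a modular partition of $G$ with $k$ parts, the adjacencies between the parts, and the numbers $n_i,\sigma_i,\nu_i,\theta_i$, one can compute $\sigma(G)$, $\nu(G)$ and $\theta(G)$ in time $2^{O(k)}\log(n+2)$.
\end{lemma}

\begin{proof}
We show that, over the solutions of $\Pi(\M)$,
\[
\theta(G)=\min\sum_cx_c,\qquad \sigma(G)=\min\sum_{|c|=1}x_c,\qquad \nu(G)=\max\sum_{|c|\ge2}x_c .
\]
Every tiling gives a solution with the same three counts. Conversely, Lemma~\ref{lem:round} turns a solution into a tiling with the same number of tiles and no more singles, and hence with at least as many tiles that are not singles. So the three equalities hold, and Lemma~\ref{lem:ilp} computes the optima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Compute the tree of (F1). At a leaf, we have $(\sigma,\nu,\theta)=(1,0,1)$. At each inner node, from the leaves upwards, apply Lemma~\ref{lem:combine} to the partition formed by its children. There are fewer than $n$ inner nodes, and each takes time $2^{O(w)}\log n$. At the root we obtain $\theta(G)$, and we accept if and only if $3\theta(G)=n$.
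\end{proof}

Deleting vertices does not increase modular-width. So a partition can also be found in time $2^{O(w)}n^{O(1)}$, by repeatedly removing a triangle that leaves a yes-instance.

\begin{proof}[Proof of Theorem~\ref{thm:cographmc}]
Let $\M$ be a modular partition of a graph into parts that induce cographs. Extend $\Pi(\M)$ by the constraints
\[
e_i+3t_i\le n_i-\mu_i,\qquad t_i\le\tau_i\qquad(i\in[k]).
\]
The first is equivalent to $s_i+e_i\ge\mu_i$. Every tiling satisfies the extended program, and by Theorem~\ref{thm:cograph} all its solutions are exact. Each of the five invariants of the whole graph is therefore the optimum of a linear function over this program. For example, $\tau=\max\sum_{|c|=3}x_c$. The matrix has $6k$ rows and column sums at most $13$, so Lemma~\ref{lem:ilp} computes all five invariants in time $2^{O(k)}\log n$.

We first apply this with two parts at each inner node of the tree (F1) of each given module. This yields the invariants of all the modules in total time $O(n\log n+m)$. We then apply it once to the given partition of $G$ and obtain $\tau(G)$. Finally, a minimum \cographs-modular partition can be found in polynomial time \cite[Corollary~1]{LL}.
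\end{proof}

\medskip
\noindent\textbf{Applications.}
Lemma~\ref{lem:combine} makes no assumption on the graphs induced by the modules. This leads to a characterization of the tractable classes.

\begin{corollary}\label{cor:classes}
Let $\G$ be a graph class that contains all edgeless graphs. The following statements are equivalent.
\begin{enumerate}
\item The invariant $\theta$ can be computed in polynomial time on $\G$.
\item \pit{} is FPT in $k$ when a $\G$-modular partition with $k$ parts is given.
\item \pit{} is solvable in polynomial time when a $\G$-modular partition with at most three parts is given.
\end{enumerate}
\end{corollary}

\begin{proof}
In every graph, $\nu$ is computable in polynomial time \cite{LP}. So is $\sigma$, because a packing of edges and triangles that covers the most vertices can be found in polynomial time \cite{CHP,HK}. Hence statement 1 implies statement 2 by Lemma~\ref{lem:combine}. Statement 2 clearly implies statement 3.

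Assume statement 3. Let $G\in\G$, let $p$ be an integer with $n/3\le p\le n$, and put $d=3p-n$. The join $G'$ of $G$ with the complete bipartite graph $K_{\lceil d/2\rceil,\lfloor d/2\rfloor}$ has $3p$ vertices and a $\G$-modular partition with at most three parts. If $G'$ has a partition into triangles, its trace on $G$ shows that $\theta(G)\le p$. Conversely, if $\theta(G)\le p$, take a tiling of $G$ with exactly $p$ tiles. Its profile satisfies $2s+e=d$. Complete the singles with $s\le\lfloor d/2\rfloor$ disjoint edges of the bipartite graph, and complete the edges with its other $e$ vertices. Thus we can test whether $\theta(G)\le p$ for each $p$.
\end{proof}

For example, the corollary applies to the class of triangle-free graphs. There $\theta=n-\nu$, although the class has unbounded clique-width.

Knop \cite{Knop} showed that \pit{} has no polynomial kernel in $mw$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Luo \cite{Luo} showed that many other problems avoid this barrier when several queries are allowed, by making queries at the nodes of the modular decomposition. The same approach now works here.

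\begin{corollary}\label{cor:kernel}
\pit{} has a polynomial Turing kernel parameterized by modular-width.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:partition}, and consider a node with $k$ children. If $k\le\log_2n$, Lemma~\ref{lem:combine} takes polynomial time. Otherwise, all numbers in \eqref{eq:program} have $O(k)$ bits, so the program has $k^{O(1)}$ bits. Comparing one of its optima with a threshold is a problem in NP. As \pit{} is NP-complete \cite{GJ}, each comparison reduces in polynomial time to an instance of size $k^{O(1)}$. Binary search finds the three optima.
\end{proof}

\section{Conclusions}

The following questions arise from our results.
\begin{itemize}
\item What is the least $w$ for which \tp{} is W[1]-hard in the size of a partition into modules of modular-width at most $w$? Theorems~\ref{thm:hard} and~\ref{thm:cographmc} place it between $4$ and $18$, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$.
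\item The gadgets of Lemma~\ref{lem:gap} nest prime nodes to logarithmic depth. Is \tp{} FPT in modular-width plus the largest number of prime nodes on a root-to-leaf path of the modular decomposition?
\item Modular-width is invariant under complementation, so Theorem~\ref{thm:partition} also handles partitions into independent sets of size three. Is partitioning into induced paths on three vertices FPT in modular-width? An answer would complete the classification for induced patterns on three vertices.
\end{itemize}

\end{document}
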